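\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\cent}{\mathbf{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sing}{\mathrm{sing}}

\title{Group actions on noncompact contractible $2$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

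\begin{document}

\begin{abstract}
Casacuberta and Dicks conjectured that a finite group acting on a contractible $2$-complex fixes a point. For finite complexes this is a theorem of Sadofschi Costa, completed in joint work with Piterman. We extend that theorem, including its conclusion about unitary representations, to proper cocompact actions of virtually free groups. We also show that the full conjecture follows from Whitehead's asphericity conjecture. Unconditionally, we prove it for complexes exhausted by finite invariant subcomplexes with free fundamental group, and for complexes with nonpositive or weak nonpositive immersions. The general case remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite groups fix points in trees~\cite{Serre}, but they can act without fixed points on contractible complexes of dimension three or more~\cite{FR}. Carles Casacuberta and Warren Dicks conjectured that dimension two behaves like dimension one: a finite group acting on a contractible $2$-complex should have a fixed point~\cite{CD}. Their conjecture places no restriction on the number of cells.

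Building on~\cite{CD,Segev,AS}, Bob Oliver and Yoav Segev determined the finite groups that admit fixed point free actions on acyclic $2$-complexes~\cite{OS}. Iv\'an Sadofschi Costa used their classification and a degree argument to settle the compact case, with one family of groups treated jointly with Kevin Piterman.

\begin{theorem}[{\cite[Theorem A]{SC}, \cite{PSC}}]\label{finite}
Let $G$ be a finite group and let $X$ be a finite acyclic $2$-dimensional $G$-complex with $X^G=\varnothing$. Then $\pi_1(X)$ has a nontrivial unitary representation. In particular, $X$ is not contractible.
\end{theorem}

The noncompact case cannot be obtained by applying Theorem~\ref{finite} to subcomplexes, since a contractible $2$-complex may have very few finite acyclic subcomplexes. For example, the mapping telescope of the self-map of the circle given by the path $aa^{-1}$ is contractible, and none of its finite acyclic subcomplexes contains a $2$-cell. Beyond the groups covered by~\cite{OS}, the closest earlier result on infinite complexes that we know is Corson's fixed point theorem for simply connected diagrammatically reducible complexes~\cite{Corson}, refined by Hanlon and Mart\'inez-Pedroza~\cite[Proposition 5.7]{HMP}.

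Our first result extends Theorem~\ref{finite}, which is the case where $\Lambda$ is finite.

\begin{maintheorem}\label{thmA}
Let $\Lambda$ be a virtually free group acting properly and cocompactly on an acyclic $2$-complex $Z$. If some finite subgroup of $\Lambda$ has no fixed point in $Z$, then $\pi_1(Z)$ has a nontrivial unitary representation. In particular, if $Z$ is contractible then every finite subgroup of $\Lambda$ has a fixed point.
\end{maintheorem}

The second result concerns arbitrary complexes. Whitehead's asphericity conjecture~\cite{Whitehead} says that connected subcomplexes of aspherical $2$-complexes are aspherical. It is open; see~\cite{Ivanov} for its present state.

\begin{maintheorem}\label{thmB}
Whitehead's asphericity conjecture implies the Casacuberta--Dicks conjecture.

More precisely, let $G$ be a finite group and let $X$ be a contractible combinatorial $2$-dimensional $G$-complex with $X^G=\varnothing$. Then there are a contractible $2$-dimensional $G$-complex $X'$, an equivariant immersion $X'\to X$, and a finite connected invariant subcomplex $Y\subseteq X'$ with $\pi_2(Y)\neq 0$.
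\end{maintheorem}

This may be compared with the theorem of Bestvina and Brady that the Eilenberg--Ganea and Whitehead conjectures are not both true~\cite[Theorem 8.7]{BB}. Here the two conjectures point in the same direction.

Following~\cite{Wise,JL}, a combinatorial $2$-complex $X$ has \emph{nonpositive immersions} if every finite connected complex $W$ that immerses in $X$ satisfies $\chi(W)\leq 0$ or $\pi_1(W)=1$. It has \emph{weak nonpositive immersions} if every such $W$ satisfies $\chi(W)\leq 1$.

\begin{maintheorem}\label{thmC}
Let $G$ be a finite group and let $X$ be a contractible combinatorial $2$-dimensional $G$-complex. Each of the following conditions implies $X^G\neq\varnothing$.
\begin{enumerate}[label=(\roman*)]
\item Every finite subcomplex of $X$ lies in a finite connected invariant subcomplex with free fundamental group.
\item $X$ has nonpositive immersions.
\item $X$ has weak nonpositive immersions.
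\end{enumerate}
\end{maintheorem}

Condition (i) holds when $X$ is finite. Conditions (ii) and (iii) do not mention the action. They hold for simply connected diagrammatically reducible complexes: finite subcomplexes of these collapse to graphs~\cite{Corson}, and free edges pull back along immersions. Condition (ii) also holds for the Cayley complex of a one-relator presentation whose relator is cyclically reduced and not a proper power~\cite{HW,LW}. Contractibility alone does not imply (ii) or (iii)~\cite{Fisher}.

We do not prove the Casacuberta--Dicks conjecture unconditionally. The step that is missing is described in Remark~\ref{gap}.

All three theorems are proved by manufacturing a finite complex to which Theorem~\ref{finite} applies. For Theorem~\ref{thmA} we pass to a subgroup $F\rtimes G$ of finite index, with $F$ free and $Z^G=\varnothing$, and attach cells to $Z/F$ so as to kill $F$. To do this in dimension two without creating a fixed point, we need $G$ to have trivial centralizer in $F$ and to be the only complement of $F$ up to conjugacy. The first property comes from the work of Oliver and Segev, and the second is arranged by means of an idempotent of the Burnside ring.

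For Theorem~\ref{thmB} and parts (ii) and (iii) of Theorem~\ref{thmC} we use towers. These go back to Papakyriakopoulos~\cite{Papa} and, for $2$-complexes, to Howie~\cite{Howie}. Equivariant towers, and the idea of finding a fixed point at the top of one, appear in~\cite{HMP}, where the top complex collapses. We use Theorem~\ref{finite} in place of collapsibility.

\section{The results of Oliver and Segev}\label{secOS}

A \emph{$2$-complex} is a CW complex of dimension at most $2$, with any number of cells. A \emph{$\Lambda$-complex} is a CW complex with an action of the group $\Lambda$ that permutes the cells, in such a way that the stabilizer of a cell fixes it pointwise. All actions are assumed to be of this kind, as in~\cite{OS,SC}. The action is \emph{proper} if cell stabilizers are finite and \emph{cocompact} if there are finitely many orbits of cells. The letter $G$ always denotes a finite group, and unitary representations are finite dimensional.

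Neither of the following two results requires $X$ to be finite.

\begin{theorem}[{\cite[Theorem 4.1]{OS}; see also \cite{CD,Segev}}]\label{acyclicOrEmpty}
If $X$ is an acyclic $2$-dimensional $G$-complex, then $X^G$ is empty or acyclic. It is acyclic when $G$ is solvable.
\end{theorem}

\begin{theorem}[{\cite[Theorems A and B, Examples 3.4, 3.5 and 3.7]{OS}}]\label{classification}
Let $X$ be an acyclic $2$-dimensional $G$-complex with $X^G=\varnothing$. There is a normal subgroup $N$ of $G$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $X^N$ is acyclic, and $\overline G=G/N$ acts on it with solvable isotropy subgroups.
\item $\overline G$ is one of the simple groups $\PSL_2(2^k)$, $\PSL_2(q)$ with $q\equiv\pm3\pmod 8$, or $\Sz(2^k)$.
\item There is a finite acyclic $2$-dimensional $\overline G$-complex $X^{OS}$ with solvable isotropy subgroups, whose vertices and edges have nontrivial stabilizers and whose $2$-cells form a single free orbit.
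\end{enumerate}
\end{theorem}

We deduce that a fixed point free action singles out a finite set of $2$-cells.

\begin{lemma}\label{periodic}
Let $X$ be an acyclic $2$-dimensional $G$-complex with $X^G=\varnothing$, and let $c$ be a cellular automorphism of $X$ that commutes with the action. Then some positive power of $c$ maps a $2$-cell to itself.
\end{lemma}

\begin{proof}
Take $N$ and $\overline G$ as in Theorem~\ref{classification}. Let $W$ be any acyclic $2$-dimensional $\overline G$-complex with solvable isotropy subgroups, and let $W^{\sing}$ be the union of the subcomplexes $W^C$, where $C$ runs over the subgroups of prime order of $\overline G$. By Theorem~\ref{acyclicOrEmpty}, an intersection $W^{C_0}\cap\dots\cap W^{C_k}$ is acyclic if $\langle C_0,\dots,C_k\rangle$ is solvable, and it is empty otherwise. Hence $W^{\sing}$ has the homology of the nerve of this cover~\cite[Chapter VII, Theorem 4.4]{Brown}, and this nerve depends only on $\overline G$.

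For $W=X^{OS}$ the subcomplex $W^{\sing}$ is the $1$-skeleton, whose first homology is free abelian of rank $|\overline G|$. Therefore, for $W=X^N$, the group
\[
H_2(W,W^{\sing})\cong H_1(W^{\sing})
\]
is nonzero and finitely generated. Since there are no $3$-cells, it is a subgroup of the group of relative cellular $2$-chains. The set of $2$-cells that occur in at least one of its elements is thus finite and nonempty. The automorphism $c$ preserves $W$ and $W^{\sing}$, so it permutes this set.
\end{proof}

\section{A reduction}\label{secReduction}

In this section we replace the group in Theorem~\ref{thmA} by a convenient subgroup of finite index.

A finitely generated virtually free group is the fundamental group of a finite graph of finite groups~\cite{KPS}. It therefore acts properly and cocompactly on a tree, and each of its finite subgroups is conjugate into a vertex group~\cite{Serre}.

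We also need two facts about the Burnside ring of $G$, that is, the Grothendieck ring of finite $G$-sets. First, a finite $G$-set $S$ is determined up to isomorphism by its \emph{marks} $|S^H|$, for $H\leq G$. Second, by a theorem of Dress~\cite{Dress}, for each perfect subgroup $P\leq G$ the Burnside ring contains an element whose mark at $H$ is $1$ if the derived series of $H$ ends at a conjugate of $P$, and $0$ otherwise. If $G$ is perfect, taking $P=G$ gives an element
\begin{equation}\label{idempotent}
e=[G/G]+\sum_{H\lneq G}a_H\,[G/H],\qquad a_H\in\Z,
\end{equation}
with mark $1$ at $G$ and mark $0$ at every proper subgroup.

\begin{lemma}\label{oneComplement}
Let $\Lambda=F\rtimes G$, where $F$ is a finitely generated free group and $G$ is perfect. Then $G$ lies in a subgroup $\Lambda'\leq\Lambda$ of finite index such that every subgroup of $\Lambda'$ of order $|G|$ is conjugate to $G$ in $\Lambda'$.
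\end{lemma}

\begin{proof}
Let $\phi\colon\Lambda\to G$ be the projection. It is injective on finite subgroups, so these have order at most $|G|$. Let $S$ be the disjoint union of the $G$-sets $G/H$ over all proper subgroups $H$, and fix an integer $M$ larger than all the $|a_H|$ in~\eqref{idempotent}. For a finite subgroup $H\leq\Lambda$ set
\[
\mu(H)=M\,|S^{\phi(H)}|+
\begin{cases}
1&\text{if $H$ is conjugate to $G$ in $\Lambda$,}\\
0&\text{otherwise.}
\end{cases}
\]
The function $\mu$ is invariant under conjugation in $\Lambda$.

Every finite subgroup $V\leq\Lambda$ acts on a finite set $\Omega_V$ with $|\Omega_V^H|=\mu(H)$ for all $H\leq V$. Indeed, if $V$ is not conjugate to $G$, then neither is any of its subgroups, and we take $M$ copies of $S$, with $V$ acting through $\phi$. If $V$ is conjugate to $G$, then $\phi|_V$ is an isomorphism and we take the $G$-set with class $e+M[S]$. This is an actual $G$-set by the choice of $M$.

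Now write $\Lambda$ as the fundamental group of a finite graph of finite groups, and consider the sets $\Omega_V$ for the vertex groups $V$. An edge group acts on the sets at its two ends. Its two embeddings are conjugate in $\Lambda$, so the two actions have the same marks and are isomorphic. Proceeding along a maximal tree, we identify all the $\Omega_V$ with one set $\Omega$ in such a way that the two actions agree for each edge of the tree. For each remaining edge we let the stable letter act by a permutation of $\Omega$ that intertwines the two actions. This defines an action of $\Lambda$ on $\Omega$. Every finite subgroup $H$ is conjugate into a vertex group, so $|\Omega^H|=\mu(H)$.

Since $S^G=\varnothing$, the group $G$ fixes exactly one point $\omega\in\Omega$, and a subgroup of order $|G|$ that is not conjugate to $G$ fixes none. Let $\Lambda'$ be the stabilizer of $\omega$. A subgroup $H\leq\Lambda'$ of order $|G|$ fixes $\omega$, so $H=\lambda G\lambda^{-1}$ for some $\lambda\in\Lambda$. Then $G$ fixes $\lambda^{-1}\omega$. Hence $\lambda^{-1}\omega=\omega$, that is, $\lambda\in\Lambda'$.
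\end{proof}

\begin{proposition}\label{reduction}
Let $\Lambda$ be a virtually free group acting properly and cocompactly on an acyclic $2$-complex $Z$, and suppose that some finite subgroup has no fixed point. Then $\Lambda$ has a subgroup of finite index of the form $F\rtimes G$, with $F$ finitely generated and free and $G$ finite, such that:
\begin{enumerate}[label=(\roman*)]
\item $Z^G=\varnothing$, and $Z^H$ is acyclic for every subgroup $H\leq F\rtimes G$ with $|H|<|G|$;
\item $\cent_F(G)=1$;
\item every subgroup of $F\rtimes G$ of order $|G|$ is conjugate to $G$ by an element of $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G\leq\Lambda$ be a finite subgroup of least order with $Z^G=\varnothing$. Theorem~\ref{acyclicOrEmpty} gives (i) for all subgroups of $\Lambda$ of smaller order. The group $G$ is perfect. Otherwise $Z^{[G,G]}$ would be acyclic, and the abelian group $G/[G,G]$ would have a fixed point in it.

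The group $\Lambda$ is finitely generated, since it acts properly and cocompactly on a connected complex. Choose a free normal subgroup $F_0$ of finite index and apply Lemma~\ref{oneComplement} to $F_0G=F_0\rtimes G$. The resulting subgroup contains $G$, so it is of the form $F\rtimes G$ with $F\leq F_0$ of finite index. It satisfies (iii).

Finally, let $c\in\cent_F(G)$. By Lemma~\ref{periodic}, a positive power of $c$ stabilizes a cell. The action is proper, so $c$ has finite order. As $F$ is free, $c=1$.
\end{proof}

\section{Attaching cells to the quotient $Z/F$}\label{secCells}

A map is \emph{$1$-connected} if it is bijective on $\pi_0$ and surjective on $\pi_1$ at every base point.

\begin{definition}
Let $G\neq1$. A $G$-map $f\colon Y\to W$ between connected $G$-complexes is \emph{tight} if it induces an isomorphism on integral homology and $f^H\colon Y^H\to W^H$ is $1$-connected for every proper subgroup $H$ of $G$.
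\end{definition}

No condition is imposed on the points fixed by $G$ itself. We write $f_*$ for the map induced on $\pi_1$, which is surjective when $f$ is tight.

\begin{lemma}\label{attach}
Let $f\colon Y\to W$ be tight. Let $W'$ be obtained from $W$ by attaching an orbit of $n$-cells of type $G/H$, where $n\in\{1,2\}$ and $H\neq G$. Then there are a $G$-complex $Y'$, obtained from $Y$ by attaching an orbit of $n$-cells of type $G/H$, and a tight map $f'\colon Y'\to W'$, such that $\ker f'_*$ is the normal closure of the image of $\ker f_*$.
\end{lemma}

\begin{proof}
We may assume that $f$ is cellular. The new orbit is attached by a map $\varphi\colon S^{n-1}\to W^H$. Since $f^H$ is $1$-connected and $n\leq2$, there is a cellular map $\psi\colon S^{n-1}\to Y^H$ such that $f\psi$ is homotopic to $\varphi$ in $W^H$. Attach $G/H\times D^n$ to $Y$ using $\psi$ and to $W$ using $f\psi$, and call the results $Y'$ and $W''$. Then $W''$ is $G$-homotopy equivalent to $W'$. It suffices to prove the assertions for the map $f'\colon Y'\to W''$ that extends $f$ by the identity on the new cells.

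The space $W''$ is the pushout of $f$ and the cofibration $Y\hookrightarrow Y'$. The same is true after taking the fixed points of any subgroup. The map $H_*(Y',Y)\to H_*(W'',W)$ is an isomorphism, so $f'$ is a homology isomorphism by the five lemma. A map of CW complexes is $1$-connected exactly when, up to homotopy equivalence, its target is obtained from its source by attaching cells of dimension at least $2$. This property is preserved by pushouts along cofibrations, so $f'$ is tight. Finally, since $f_*$ is surjective, the Seifert--van Kampen theorem shows that $\pi_1(W'')$ is the quotient of $\pi_1(Y')$ by the normal closure of the image of $\ker f_*$.
\end{proof}

\begin{proposition}\label{closing}
Let $Z$ and $F\rtimes G$ be as in Proposition~\ref{reduction}. Then $Z/F$ is an invariant subcomplex of a finite acyclic $2$-dimensional $G$-complex $\wh Y$ such that $\wh Y^G=\varnothing$ and $\pi_1(\wh Y)$ is normally generated by the image of $\pi_1(Z)$.
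\end{proposition}

\begin{proof}
Write $\Lambda=F\rtimes G$ and let $\phi\colon\Lambda\to G$ be the projection. Let $T$ be a tree on which $\Lambda$ acts properly and cocompactly. The fixed set in $T$ of each finite subgroup is a nonempty tree, so an equivariant map $Z\to T$ can be constructed one skeleton at a time. The group $F$ acts freely on $Z$ and on $T$. Passing to quotients, we obtain a $G$-map
\[
f\colon Y=Z/F\longrightarrow\Theta=T/F
\]
between finite connected $G$-complexes. Both $C_*(Z)$ and $C_*(T)$ are free resolutions of $\Z$ over $\Z F$, so $f$ is a homology isomorphism. Moreover $\ker f_*=\pi_1(Z)$.

We next compute fixed sets. Let $H\leq G$, and call a subgroup $\wt H\leq\Lambda$ a \emph{lift} of $H$ if $\phi$ maps it isomorphically onto $H$. A point $z\in Z$ projects to $Y^H$ if and only if $H\leq\phi(\Lambda_z)$. Since $\phi$ is injective on the stabilizer $\Lambda_z$, this happens if and only if $z$ is fixed by a lift of $H$, and that lift is then unique. An element of $F$ that normalizes $\wt H$ centralizes it, because $F$ is normal and $F\cap\wt H=1$. The same reasoning applies to $T$. Thus
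\begin{equation}\label{fixedSets}
Y^H=\coprod_{\wt H}Z^{\wt H}/\cent_F(\wt H),\qquad
\Theta^H=\coprod_{\wt H}T^{\wt H}/\cent_F(\wt H),
\end{equation}
where $\wt H$ runs over representatives of the $F$-conjugacy classes of lifts of $H$. The map $f$ respects these decompositions.

Suppose that $H\neq G$. Each $Z^{\wt H}$ is nonempty and connected by part (i) of Proposition~\ref{reduction}. Hence $\pi_1\bigl(Z^{\wt H}/\cent_F(\wt H)\bigr)$ maps onto $\cent_F(\wt H)$, which is the fundamental group of $T^{\wt H}/\cent_F(\wt H)$. Therefore $f^H$ is $1$-connected, and $f$ is tight.

For $H=G$, part (iii) of Proposition~\ref{reduction} shows that there is only one term in each union in~\eqref{fixedSets}. By parts (i) and (ii), $Y^G=\varnothing$ and $\Theta^G\cong T^G$ is a nonempty tree. Collapsing this tree to a point is a $G$-homotopy equivalence. So we may assume that $\Theta^G$ is a single vertex $v$.

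Consider the reduced cone
\[
C\Theta=(\Theta\times[0,1])\big/\bigl(\Theta\times\{1\}\cup\{v\}\times[0,1]\bigr).
\]
It is contractible. It is obtained from $\Theta$ by attaching a $1$-cell for each vertex other than $v$ and a $2$-cell for each edge. All these new cells have proper stabilizers, since $\Theta^G=\{v\}$. Applying Lemma~\ref{attach} to one orbit at a time, we obtain a finite $2$-dimensional $G$-complex $\wh Y\supseteq Y$ and a tight map $\wh f\colon\wh Y\to C\Theta$, such that $\ker\wh f_*$ is the normal closure of the image of $\pi_1(Z)$. Since $C\Theta$ is contractible, $\wh Y$ is acyclic and $\ker\wh f_*=\pi_1(\wh Y)$. No new cell is fixed by $G$, so $\wh Y^G=Y^G=\varnothing$.
\end{proof}

\section{Equivariant towers}\label{secTowers}

A $2$-complex is \emph{combinatorial} if its $2$-cells are attached along closed edge paths of positive length. A map between such complexes is \emph{combinatorial} if it sends each open cell homeomorphically onto an open cell, compatibly with the attaching paths. An \emph{immersion} is a locally injective combinatorial map. Inclusions of subcomplexes, covering maps, and their composites are immersions.

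In this section $X$ is a contractible combinatorial $2$-dimensional $G$-complex. Lemmas~\ref{source} and~\ref{lift} and the construction after them follow the method of~\cite{Howie,HMP}. We give the proofs in the form that we need.

\begin{lemma}\label{source}
There are a finite simply connected $G$-complex $K$ and a combinatorial $G$-map $K\to X$.
\end{lemma}

\begin{proof}
Join a vertex of $X$ to each of its translates by an edge path. The union $L$ of all translates of these paths is a finite connected invariant graph. Choose closed edge paths $\gamma_1,\dots,\gamma_m$ that generate $\pi_1(L)$. By van Kampen's lemma, each $\gamma_j$ is the boundary cycle of a disc diagram, that is, of a combinatorial map $\Delta_j\to X$ from a finite contractible planar complex. Let $\partial\Delta_j$ be the connected subgraph traversed by the boundary cycle. It is mapped into $L$.

Form $K$ by attaching $G\times\Delta_j$ to $L$ along $G\times\partial\Delta_j$, for each $j$. The Seifert--van Kampen theorem shows that $K$ is simply connected. The inclusion of $L$ and the translates of the diagrams define the map to $X$.
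\end{proof}

\begin{lemma}\label{lift}
Let $f\colon K\to Y$ be a $G$-map, with $K$ simply connected and $Y$ connected. Let $p\colon\wh Y\to Y$ be the covering associated with a characteristic subgroup of $\pi_1(Y)$, and let $\wh f$ be a lift of $f$. Then $\wh Y$ has a structure of $G$-complex for which $p$ and $\wh f$ are equivariant.
\end{lemma}

\begin{proof}
Each $g\in G$ lifts to an automorphism $\wh g$ of $\wh Y$, since the subgroup is characteristic. The maps $\wh g\wh f$ and $\wh f g$ are both lifts of $fg$. The covering is regular and $K$ is connected, so there is exactly one choice of $\wh g$ for which $\wh g\wh f=\wh fg$. By uniqueness, $g\mapsto\wh g$ is a homomorphism. If $\wh g$ preserves an open cell, then $g$ fixes the image of that cell pointwise. Since $p$ is injective on the cell, $\wh g$ fixes it pointwise too.
\end{proof}

For a finite connected complex $Y$, we consider two rules for choosing a characteristic subgroup $\Pi(Y)\leq\pi_1(Y)$:
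\[
\Pi(Y)=1,\qquad\text{or}\qquad\Pi(Y)=\ker\bigl(\pi_1(Y)\to H_1(Y;\Q)\bigr).
\]
Fix one of the rules and a map $f_0\colon K\to X_0=X$ as in Lemma~\ref{source}. Given a combinatorial $G$-map $f_i\colon K\to X_i$, let $Y_i=f_i(K)$. This is a finite connected invariant subcomplex of $X_i$. If $\Pi(Y_i)=\pi_1(Y_i)$, we stop. Otherwise, let $X_{i+1}\to Y_i$ be the covering associated with $\Pi(Y_i)$, let $f_{i+1}\colon K\to X_{i+1}$ be a lift of $f_i$, and give $X_{i+1}$ the action of Lemma~\ref{lift}. We obtain a sequence of equivariant immersions
\[
X=X_0\supseteq Y_0\leftarrow X_1\supseteq Y_1\leftarrow X_2\supseteq Y_2\leftarrow\cdots
\]
We call it the \emph{universal tower} for the first rule and the \emph{abelian tower} for the second.

\begin{proposition}\label{towers}
Both towers stop after finitely many steps. The last complex $Y_m$ is simply connected for the universal tower, and acyclic for the abelian tower.
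\end{proposition}

\begin{proof}
The map $Y_{i+1}\to Y_i$ is surjective. Suppose that it is injective on vertices. A cell of a covering space is determined by its projection together with the lift of one chosen corner, so the map is then injective on all cells. Hence the connected covering $X_{i+1}\to Y_i$ has a section and is trivial, which contradicts $\Pi(Y_i)\neq\pi_1(Y_i)$. The number of vertices of $Y_i$ therefore increases strictly with $i$. It is bounded by the number of vertices of $K$, so the process stops.

For the universal tower, the stopping condition says that $\pi_1(Y_m)=1$.

For the abelian tower we use an argument of Adams~\cite{Adams} to show that $H_2(X_i;\F_p)=0$ for every $i$ and every prime $p$. This holds for $i=0$. If it holds for $i$, then $H_2(Y_i;\F_p)=0$, because $Y_i$ is a subcomplex of the $2$-complex $X_i$. The deck group of $X_{i+1}\to Y_i$ is $\Z^r$ for some $r$, so the boundary map
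\[
C_2(X_{i+1};\F_p)\to C_1(X_{i+1};\F_p)
\]
is given by a finite matrix over the integral domain $\F_p[\Z^r]$. Under the augmentation, this matrix becomes the corresponding matrix for $Y_i$, which is injective. So some minor of size equal to the number of $2$-cells of $Y_i$ is nonzero, and the boundary map of $X_{i+1}$ is injective as well.

Thus $H_2(Y_m;\F_p)=0$ for all $p$. By the universal coefficient theorem, $H_2(Y_m)=0$ and $H_1(Y_m)$ is torsion free. The stopping condition says that $H_1(Y_m;\Q)=0$. Hence $Y_m$ is acyclic.
\end{proof}

\section{Group actions on contractible $2$-complexes}\label{secProofs}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Propositions~\ref{reduction} and~\ref{closing} give a finite group $G$ and a finite acyclic $2$-dimensional $G$-complex $\wh Y$ without fixed points, such that $\pi_1(\wh Y)$ is normally generated by the image of $\pi_1(Z)$. By Theorem~\ref{finite}, $\pi_1(\wh Y)$ has a nontrivial unitary representation. Its kernel is a proper normal subgroup, so it does not contain the image of $\pi_1(Z)$. Composing with $\pi_1(Z)\to\pi_1(\wh Y)$ gives the required representation.
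\end{proof}

\begin{proposition}\label{immersed}
Let $X$ be a contractible combinatorial $2$-dimensional $G$-complex with $X^G=\varnothing$. Then there are equivariant immersions $A\to X$ and $D\to X$ of finite connected $G$-complexes such that:
\begin{enumerate}[label=(\roman*)]
\item $A$ is acyclic and $\pi_1(A)$ has a nontrivial unitary representation;
\item $D$ is simply connected and $H_2(D)\neq0$, so that $\chi(D)\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ and $D$ be the last complexes of the abelian and the universal tower, respectively. Both map equivariantly to $X$, so neither has a fixed point. Part (i) follows from Proposition~\ref{towers} and Theorem~\ref{finite}. The complex $D$ is simply connected by Proposition~\ref{towers}. If $H_2(D)$ were zero then $D$ would be contractible, contrary to Theorem~\ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
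Suppose first that $X$ is combinatorial, and consider the universal tower. Its last complex $Y_m=D$ has $\pi_2(D)\cong H_2(D)\neq0$ by Proposition~\ref{immersed}. Let $i$ be the least index with $\pi_2(Y_i)\neq0$. If $i=0$, then $X_i=X$ is contractible. If $i>0$, then $X_i$ is the universal cover of the aspherical $2$-complex $Y_{i-1}$, and again it is contractible. Take $X'=X_i$ and $Y=Y_i$. This proves the second assertion, and the pair $Y\subseteq X'$ contradicts Whitehead's conjecture.

For the first assertion, it remains to note that any contractible $2$-dimensional $G$-complex $X$ is $G$-homotopy equivalent to a combinatorial one. The attaching map of a $2$-cell with stabilizer $H$ is homotopic, within the $H$-fixed set of the $1$-skeleton, to a closed edge path. This path has positive length, since $H_2(X)=0$. Making this replacement equivariantly in each orbit does not change the $G$-homotopy type, and in particular it does not create fixed points.
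\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that $X^G=\varnothing$. The complex $A$ of Proposition~\ref{immersed} has $\chi(A)=1$ and $\pi_1(A)\neq1$, so (ii) fails. The complex $D$ has $\chi(D)\geq2$, so (iii) fails.

Now assume (i). Take $K\to X$ as in Lemma~\ref{source}, and let $Y$ be a finite connected invariant subcomplex that contains its image and has free fundamental group $F$. A finite connected $2$-complex with free fundamental group is homotopy equivalent to a wedge of circles and $2$-spheres~\cite[Proposition 3.3]{Wall}. Since $H_2(Y)\subseteq H_2(X)=0$, no $2$-spheres occur. Hence the universal cover $\wt Y$ is contractible.

By Lemma~\ref{lift}, the action of $G$ lifts to $\wt Y$. The lifted action normalizes the deck group, and $\wt Y$ becomes a proper cocompact $(F\rtimes G)$-complex. By Theorem~\ref{thmA}, $G$ fixes a point of $\wt Y$. Its image is a fixed point in $X$, a contradiction.
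\end{proof}

We end with three remarks. The first two rely on recent preprints, which are not used in the proofs above.

\begin{remark}
The proof of Theorem~\ref{thmB} needs Whitehead's conjecture only for the pairs $Y_i\subseteq X_i$, so special cases of it give further fixed point theorems. For example, suppose that every finite subcomplex of $X$ embeds piecewise linearly in some $3$-manifold. Then so does every $Y_i$: inductively, $X_{i+1}$ lies in the universal cover of a regular neighborhood of $Y_i$. Ivanov~\cite[Theorem B]{Ivanov} shows that a connected subcomplex of an aspherical $2$-complex is aspherical if it embeds in this way. So $G$ has a fixed point in $X$, whether or not the action extends to a $3$-manifold.
\end{remark}

\begin{remark}
If $X$ is contractible and $X^G\neq\varnothing$, then $X^G$ is acyclic and $H_2(X,X^G)=0$. Thus $\pi_1(X)$ is obtained from $\pi_1(X^G)$ by adjoining unknowns and imposing an independent system of equations~\cite{Howie}. By~\cite[Theorem 1.1 and Remark 5.1]{OpenAI}, a group always embeds in the group so obtained. Hence $X^G$ is contractible. With this input, the complexes in Theorem~\ref{thmC} are equivariantly contractible, and a contractible $Z$ as in Theorem~\ref{thmA} is equivariantly homotopy equivalent to a tree.
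\end{remark}

\begin{remark}\label{gap}
Let $A\to X$ be the top of the abelian tower over a hypothetical counterexample. If this map were an embedding, the Gerstenhaber--Rothaus theorem~\cite{GR} would extend the nontrivial representation of $\pi_1(A)$ to $\pi_1(X)=1$, which is absurd. The full conjecture would therefore follow from a version of that theorem for composites of inclusions and free abelian coverings. We have not been able to prove such a version.
\end{remark}

\end{document}
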